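\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}[1]{\mathbf{#1}}
\newcommand{\norm}[2]{\left\|{#1}\right\|_{#2}}
\newcommand{\Au}{A_{\g u}}
\newcommand{\At}{A_{\tilde{\g u}}}
\newcommand{\td}{\,\mathrm{d}}

\title{A short proof of the stable recovery of a discontinuous shear modulus from one displacement field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Bretin, Millien and Seppecher showed that one internal displacement field $\g u$ determines a discontinuous shear modulus, up to a constant factor, with Lipschitz stability in $L^2$. Their result rests on two properties of the operator $\mu\mapsto-\nabla\cdot(\mu\nabla^s\g u)$: its null space has dimension at most one, and its range is closed. We derive both from a single local inequality, obtained by replacing the strain with a constant matrix on a small set. The strain is never differentiated and no trace is taken on the interfaces. The proof is self-contained. It applies to every uniformly invertible strain that is piecewise continuous on a Lipschitz partition.
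\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35R30, 35B35, 35B60.

\noindent\textbf{Keywords.} Elastography, Shear Modulus Imaging, Closed Range, Unique Continuation.

\tableofcontents

\section{Introduction}

In elastography, one deforms a tissue, observes the displacement $\g u$ inside it, and tries to deduce how stiff the tissue is at each point. When the shear modulus $\mu$ is the only unknown, the model is
\[
-\nabla\cdot(\mu S)=\g f\quad\text{in }\Omega,\qquad S:=\nabla^s\g u=\tfrac12(\nabla\g u+\nabla\g u^T).
\]
The strain $S$ and the force density $\g f$ are given, and nothing is prescribed on $\partial\Omega$. Tissues contain inclusions, so both $\mu$ and $S$ must be allowed to jump.

\subsection{Scientific context}

For smooth data with invertible strain, Barbone and Oberai \cite{BO} solved this equation by direct integration. Ammari, Bretin, Millien and Seppecher \cite{ABMS} proved $L^2$-stability when $S$ is uniformly invertible and only piecewise $W^{1,p}$, with $p>d$. They show that $\mu\mapsto-\nabla\cdot(\mu S)$ has closed range when its null space is non-trivial \cite[Theorem 5]{ABMS}, that this null space is then a line, and they deduce the stability estimates \cite[Theorems 6 and 7]{ABMS}. Their argument has four stages:
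\begin{itemize}
\item[(i)] on each piece, the homogeneous equation is rewritten as $\nabla\mu=\mu\g b$ and solved by a Sobolev bootstrap and a logarithm;
\item[(ii)] the pieces are linked by traces and transmission conditions;
\item[(iii)] a null element $\mu_0$ serves as an integrating factor, and multiplier estimates in $H^{-1}$ bound $\mu/\mu_0$ on each piece up to its mean;
\item[(iv)] these means are compared by using test functions lifted from the interfaces.
\end{itemize}

A discrete theory was then developed in \cite{BMS}. The closest later work is that of Bretin, Kacedan and Seppecher \cite{BKS}, on several unknown parameters and data that are $W^{1,p}$ in the whole domain. They replace (iii) with a compactness argument, which needs no null element. They still expand the divergence, use multiplier estimates and Sobolev embeddings, and study the null space through the bootstrap of (i). Their analysis does not address interfaces. Both \cite{ABMS} and \cite{BKS} rely, in addition, on the inequality of Ne\v cas \cite{Necas} for the gradient.

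\subsection{Outline of the article and main results}

We replace all four stages with one estimate (Proposition \ref{prop:local}). On a small set, $S$ is close to a constant matrix $S_0$, and $\nabla\cdot(\mu S_0)=S_0\nabla\mu$. The error $\mu(S_0-S)$ can be absorbed, because the constant in the Ne\v cas inequality is invariant under dilations. Moreover, \emph{this error vanishes wherever $\mu$ does}. If $\mu=0$ on one side of an interface, the jump of $S$ is therefore invisible, and the same estimate carries the zero to the other side.

Section \ref{sec:problem} fixes the setting. In Section \ref{sec:main}, we prove the local estimate and obtain from it
\begin{itemize}
\item[(i)] the bound on the null space, by applying it along a chain of sets (Theorem \ref{th:null});
\item[(ii)] the closed range property, by summing it over a finite cover (Theorem \ref{th:closed});
\item[(iii)] the stability estimates, as consequences of (i) and (ii) (Theorem \ref{th:stab}).
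\end{itemize}
The hypotheses are weaker than those of \cite[Theorem 5]{ABMS}: the strain is only piecewise continuous, the pieces are only Lipschitz, and the null space may be trivial. The appendix proves the form of the Ne\v cas inequality that we need from Plancherel's theorem. No result of \cite{ABMS} or \cite{BKS} is used.

Several ingredients are not new. Freezing coefficients is a classical device, and Pompe \cite{Pompe} proved the closely related Korn inequalities with continuous coefficients. Absorption on small balls appears, for the expanded equation, in \cite[Proposition 4.2]{BKS}. Lemma \ref{lem:grad} is the dual form of an estimate of Bogovskii \cite{Bog}; our proof combines an averaging formula in the manner of Smith \cite{Smith} with a Fourier bound in the manner of Dur\'an \cite{Duran}. The short passage from Theorems \ref{th:null} and \ref{th:closed} to Theorem \ref{th:stab} is that of \cite{ABMS}.

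\section{The inverse problem}\label{sec:problem}

\subsection{The weak formulation}

Let $\Omega\subset\R^d$, $d\geq2$, be bounded, open and connected. Matrices carry the Frobenius norm, and $(\nabla\cdot F)_l=\sum_j\partial_jF_{lj}$. As in \cite{ABMS}, the norm on $H^1_0(\Omega,\R^d)$ is $\norm{\nabla^s\g v}{L^2(\Omega)}$, and $H^{-1}(\Omega,\R^d)$ has the dual norm. By the Riesz representation theorem, every $\g f\in H^{-1}(\Omega,\R^d)$ can be written as
\begin{equation}\label{eq:riesz}
\g f=-\nabla\cdot G,\qquad \norm{G}{L^2(\Omega)}=\norm{\g f}{H^{-1}(\Omega)}.
\end{equation}

\begin{definition}[Shear-to-force operator]
For a displacement $\g u$ with bounded strain $S$, set
\[
\Au:L^2(\Omega)\to H^{-1}(\Omega,\R^d),\qquad \Au\mu:=-\nabla\cdot(\mu S).
\]
Its null space is denoted by $N(\Au)$.
\end{definition}

The Cauchy--Schwarz inequality shows that $\Au$ is bounded and that
\begin{equation}\label{eq:pert}
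\norm{(\At-\Au)\mu}{H^{-1}(\Omega)}\leq\norm{\nabla^s\tilde{\g u}-\nabla^s\g u}{L^\infty(\Omega)}\norm{\mu}{L^2(\Omega)}.
\end{equation}

\subsection{Regularity of the strain}

A Lipschitz domain is a bounded connected open set that, near each boundary point and in suitable orthonormal coordinates, is the region below a Lipschitz graph. Its boundary has measure zero. We work under the following hypothesis.

\begin{itemize}
\item[\textbf{(H)}] There are disjoint Lipschitz domains $\Omega_1,\dots,\Omega_k\subset\Omega$, called \emph{pieces}, whose closures cover $\overline\Omega$. On each piece, $S$ is uniformly continuous and $|\det S|\geq m>0$.
\end{itemize}

Under (H), both $S$ and $S^{-1}$ are bounded, and we set $M:=\norm{S^{-1}}{L^\infty(\Omega)}$.

\begin{remark}
In \cite{ABMS}, the pieces are smooth, $|\det S|\geq m$, and $S\in W^{1,p}(\Omega_i)$ for each $i$, with $p>d$. By Morrey's embedding, $S$ is then H\"older continuous on each piece, so (H) holds.
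\end{remark}

\section{Shear modulus imaging: null space, closed range and stability}\label{sec:main}

\subsection{A local estimate}

\begin{definition}[Patch]
Let $R\geq2$. An open set $D$ and an open ball $B=B(z,r)$ form an \emph{$R$-patch} $(D,B)$ if $B\subset D\subset B(z,Rr)$ and $D$ contains every segment joining a point of $D$ to a point of $B$.
\end{definition}

In particular, $D$ is connected. For instance, $(B,B)$ and $(B(z,2r),B(z,r))$ are $R$-patches. The next two lemmas are classical and do not involve $S$. Both are proved in the appendix.

\begin{lemma}[Patches at the boundary of a piece]\label{lem:cyl}
There is $R\geq2$ such that every $x\in\partial\Omega_i$, $1\leq i\leq k$, has arbitrarily small open neighborhoods $Q$ for which
\[
(Q\cap\Omega_i,\,B^-),\qquad (Q\setminus\overline{\Omega_i},\,B^+),\qquad (Q,\,B^+)
\]
are $R$-patches, for suitable balls $B^-$ and $B^+$.
\end{lemma}

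\begin{lemma}[The gradient on a patch]\label{lem:grad}
There is $K=K(d,R)>0$ such that, for every $R$-patch $(D,B)$, every $\mu\in L^2(D)$ and every $F\in L^2(D,\R^{d\times d})$,
\[
\nabla\mu=\nabla\cdot F\ \text{ in }D\quad\text{and}\quad\int_B\mu=0\qquad\Longrightarrow\qquad\norm{\mu}{L^2(D)}\leq K\norm{F}{L^2(D)}.
\]
\end{lemma}

Assume (H), fix $R$ and $K$ as in these lemmas, and say \emph{patch} for $R$-patch. Choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
|S(x)-S(y)|\leq\frac1{2KM}\quad\text{whenever $x,y$ lie in the same piece and }|x-y|\leq\delta.
\end{equation}
We call a patch $(D,B)$ \emph{small} if $D\subset\Omega$ and $\diam D\leq\delta$.

\begin{proposition}[Local estimate]\label{prop:local}
Let $(D,B)$ be a small patch that meets a piece $\Omega_i$. If $\mu\in L^2(\Omega)$ satisfies $\int_B\mu=0$ and vanishes almost everywhere in $D\setminus\Omega_i$, then
\[
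\norm{\mu}{L^2(D)}\leq2KM\norm{\Au\mu}{H^{-1}(\Omega)}.
\]
\end{proposition}

The vanishing condition is void when $D\subset\Omega_i$.

\begin{proof}
Let $S_0$ be the value of $S$ at some point of $D\cap\Omega_i$, and write $\Au\mu=-\nabla\cdot G$ as in \eqref{eq:riesz}. Then $S_0\nabla\mu=\nabla\cdot(\mu S_0)=\nabla\cdot\big(G+\mu(S_0-S)\big)$, that is,
\[
\nabla\mu=\nabla\cdot F,\qquad F:=S_0^{-1}\big(G+\mu(S_0-S)\big).
\]
We have $|\mu(S_0-S)|\leq|\mu|/(2KM)$ almost everywhere in $D$: inside $\Omega_i$ by \eqref{eq:delta}, and outside because $\mu=0$. Lemma \ref{lem:grad} gives
\[
\norm{\mu}{L^2(D)}\leq KM\norm{G}{L^2(\Omega)}+\tfrac12\norm{\mu}{L^2(D)}.\qedhere
\]
\end{proof}

\subsection{The null space}

\begin{theorem}[Dimension of the null space]\label{th:null}
Under {\rm(H)}, $\dim N(\Au)\leq1$.
\end{theorem}

\begin{proof}
Fix a ball $B_0\subset\Omega_1$ of diameter at most $\delta$. It suffices to show that the linear form $\mu\mapsto\int_{B_0}\mu$ is injective on $N(\Au)$. So let $\Au\mu=0$ and $\int_{B_0}\mu=0$. Proposition \ref{prop:local}, applied to $(B_0,B_0)$, shows that $\mu=0$ on $B_0$. We spread this zero in two steps.

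\medskip
\emph{Step 1: if $\mu$ vanishes near a point of a piece $\Omega_i$, it vanishes on $\Omega_i$.} Join that point to any $x\in\Omega_i$ by a path in $\Omega_i$. Take $r\leq\delta/4$ so small that $\mu=0$ on the ball of radius $r$ about the initial point, and that $B(z,2r)\subset\Omega_i$ for all $z$ on the path. If $\mu=0$ on $B(z,r)$, then $\mu=0$ on $B(z,2r)$ by Proposition \ref{prop:local}. Hence $\mu=0$ on $B(z',r)$ whenever $|z'-z|\leq r$. Finitely many such moves along the path reach $x$.

\medskip
\emph{Step 2: $\mu$ vanishes on every piece.} Let $V$ be the union of the closures of the pieces on which $\mu=0$, and $W$ the union of the closures of the others. By Step 1, $\Omega_1\subset V$. Suppose that $W\neq\emptyset$. Since $\Omega$ is connected, $\Gamma:=V\cap W\cap\Omega$ is not empty.

To stay away from junctions, choose $x\in\Gamma$ lying in as few of the sets $\overline{\Omega_l}$ as possible. Then $x\in\partial\Omega_j$ for a piece $\Omega_j$ on which $\mu$ is not identically zero. Take $Q$ and $B^+$ from Lemma \ref{lem:cyl} for $x$ and $\Omega_j$, such that the patch $(Q,B^+)$ is small and $Q$ meets only those $\overline{\Omega_l}$ that contain $x$. By minimality, each point of $\Gamma\cap Q$ lies in all these closures, and in particular in $\overline{\Omega_j}$.

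Thus the connected set $Q\setminus\overline{\Omega_j}$ is covered by the closed sets $V$ and $W$ and avoids $V\cap W$. It meets $V$, because $x$ lies in the closure of a piece on which $\mu=0$. It is therefore contained in $V$. So $\mu=0$ almost everywhere in $Q\setminus\Omega_j$, and in particular on $B^+$. Proposition \ref{prop:local} gives $\mu=0$ on $Q$, and Step 1 gives $\mu=0$ on $\Omega_j$, a contradiction.
\end{proof}

\begin{remark}
The bound on the dimension is also stated in \cite[Theorem 3]{ABMS} for strains in $SBV^p(\Omega)$. The closed range theorem of \cite{ABMS}, and the stability that follows from it, concern piecewise $W^{1,p}$ strains, and these are covered by Theorem \ref{th:null}. We make no claim about general $SBV^p$ strains, whose jump set may be dense.
\end{remark}

\subsection{The closed range property}

\begin{theorem}[Closed range with piecewise continuous strain]\label{th:closed}
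Under {\rm(H)}, $\Au$ has closed range. Consequently, there is $c>0$ such that
\begin{equation}\label{eq:closed}
\dist_{L^2(\Omega)}\big(\mu,N(\Au)\big)\leq c\norm{\Au\mu}{H^{-1}(\Omega)}\qquad\text{for all }\mu\in L^2(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Each point of $\overline{\Omega_i}$ has a neighborhood whose intersection with $\Omega_i$ is a small patch: take a ball at an interior point, and use Lemma \ref{lem:cyl} at a boundary point. By compactness, the pieces are covered by finitely many small patches $(D_1,B_1),\dots,(D_n,B_n)$, each contained in one piece. Let $X$ be the space of all $\mu\in L^2(\Omega)$ with zero integral over every $B_j$. Summing the squares of the local estimates gives
\[
\norm{\mu}{L^2(\Omega)}\leq2KM\sqrt n\,\norm{\Au\mu}{H^{-1}(\Omega)}\qquad\text{for all }\mu\in X.
\]
As $X$ is closed, so is $\Au(X)$. As $X$ has finite codimension, the range of $\Au$ is the sum of $\Au(X)$ and a finite-dimensional space, so it is closed too. The open mapping theorem gives \eqref{eq:closed}.
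\end{proof}

\subsection{Stability in $L^2(\Omega)$}

\begin{theorem}[Stability estimates]\label{th:stab}
Assume {\rm(H)} or, more generally, that $\nabla^s\g u$ is bounded, that $\Au$ has closed range and that $\dim N(\Au)\leq1$. Let $\tilde{\g u}$ be any displacement with bounded strain, and set $\eta:=\norm{\nabla^s\tilde{\g u}-\nabla^s\g u}{L^\infty(\Omega)}$.
\begin{itemize}
\item[(i)] Let $\mu\in N(\Au)$ have norm one. Let $\tilde\mu$ minimize $\norm{\At\mu'}{H^{-1}(\Omega)}$ among all $\mu'$ with $\norm{\mu'}{L^2(\Omega)}=1$ and $\int_\Omega\mu'\mu>0$. Then, with $c$ as in \eqref{eq:closed},
\[
\norm{\tilde\mu-\mu}{L^2(\Omega)}\leq2\sqrt2\,c\,\eta.
\]
\item[(ii)] Suppose that no non-zero element of $N(\Au)$ has mean zero. There is $C$, depending only on $\Omega$ and $\g u$, such that if $\Au\mu=\g f$, $\At\tilde\mu=\tilde{\g f}$ and $\int_\Omega\mu=\int_\Omega\tilde\mu$, then
\[
\norm{\tilde\mu-\mu}{L^2(\Omega)}\leq C\Big(\|\tilde{\g f}-\g f\|_{H^{-1}(\Omega)}+\eta\norm{\tilde\mu}{L^2(\Omega)}\Big).
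\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{th:null} and \ref{th:closed}, (H) implies the more general assumption, under which \eqref{eq:closed} holds. We omit the subscripts of the norms.

(i) Since $\mu$ competes in the minimization, \eqref{eq:pert} gives
\[
\|\Au\tilde\mu\|\leq\|\At\tilde\mu\|+\eta\leq\|\At\mu\|+\eta\leq2\eta.
\]
The null space is spanned by $\mu$. With $\alpha:=\int_\Omega\tilde\mu\mu\in(0,1]$, we obtain
\[
\|\tilde\mu-\mu\|^2=2(1-\alpha)\leq2(1-\alpha^2)=2\dist\big(\tilde\mu,N(\Au)\big)^2\leq8c^2\eta^2.
\]

(ii) Set $h:=\tilde\mu-\mu$. Then $\Au h=\tilde{\g f}-\g f+(\Au-\At)\tilde\mu$, so by \eqref{eq:pert} it suffices to prove $\|h\|\leq C\|\Au h\|$. If $N(\Au)=\{0\}$, this is \eqref{eq:closed}. Otherwise, let the unit vector $\mu_0$ span $N(\Au)$, and write $h=a\mu_0+\nu$ with $\nu\perp\mu_0$. Then $\|\nu\|\leq c\|\Au h\|$. Since $h$ has mean zero, $|a|\,|\int_\Omega\mu_0|\leq|\Omega|^{1/2}\|\nu\|$, which bounds $a$ as well.
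\end{proof}

\begin{remark}
Parts (i) and (ii) are Theorems 6 and 7 of \cite{ABMS}. The two conditions on the null space are used in the proofs there, though they do not appear in the statements. Neither can be dropped. For the dimension, take $\g u=\g 0$. For the mean, take $\g u=(|x_1|,x_2)$ on $(-1,1)^2$, whose null space contains $\sign x_1$. Under (H), the first condition is automatic. The second is then automatic whenever the null space is trivial or contains a positive modulus.
\end{remark}

\section{Concluding remarks}

The stability theorem of \cite{ABMS} needs no derivative of the strain and no analysis of the elements of the null space. One absorption argument covers interior points, boundary points and interfaces. The strain enters that argument only through the bound on its inverse and its modulus of continuity on each piece.

\appendix

\section{Tools}

\subsection{Proof of Lemma \ref{lem:cyl}}

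In coordinates $y=(y',y_d)$ centered at $x$, the piece $\Omega_i$ coincides near $x$ with $\{y_d<\gamma(y')\}$, where $\gamma(0)=0$ and $\gamma$ is $L$-Lipschitz. By compactness, one $L$ serves for all $x$ and $i$. Let $H:=3L+2$ and $R:=2H$. For small $r$, set
\[
Q:=\{|y'|<r,\ |y_d|<Hr\},\qquad B^\pm:=B(z^\pm,r),\qquad z^\pm:=(0,\pm(H-1)r).
\]
The cylinder $Q$ is convex and $B^\pm\subset Q\subset B(z^\pm,Rr)$, so $(Q,B^+)$ is an $R$-patch. Let $y\in Q\cap\Omega_i$, $w\in B^-$ and $t\in[0,1]$. Since $w_d<-3Lr$, $|\gamma(y')|\leq Lr$ and $|w'-y'|<2r$,
\[
(1-t)y_d+tw_d<(1-t)\gamma(y')-3Lrt\leq\gamma(y')-2Lrt\leq\gamma\big((1-t)y'+tw'\big).
\]
The segment $[y,w]$ thus lies in $Q\cap\Omega_i$, and $(Q\cap\Omega_i,B^-)$ is an $R$-patch. The region above the graph is treated symmetrically.\qed

\subsection{Proof of Lemma \ref{lem:grad}}

The statement is invariant under translations and dilations, so we may assume $B=B(0,2)$ and $D\subset B(0,2R)$. Extend $\mu$ and $F$ by zero. Fix $\omega\in C_c^\infty(B(0,1))$ with $\int\omega=1$, and fix a finite cover of $B(0,2R)$ by unit balls $B(a,1)$. Below, $C$ depends only on these choices, hence only on $d$ and $R$, and $\|F\|:=\norm{F}{L^2(D)}$.

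For one ball of the cover, set $E:=D\cap B(a,1)$, $\rho(y):=\omega(y+a)$, $\psi_l(y):=y_l\rho(y)$, and
\[
\mu_t(x):=\int\mu(x+ty)\rho(y)\td y,\qquad0<t\leq1.
\]
We show that, on $E$, $\mu$ is close to $\mu_1$ and $\mu_1$ is close to a constant independent of $a$.

If $x\in E$ and $y\in\operatorname{supp}\rho$, then $|x+y|\leq|x-a|+|y+a|<2$. So $x+y\in B$, and therefore $x+ty\in D$. We may thus test $\partial_l\mu=\sum_j\partial_jF_{lj}$ against $\psi_l((\cdot-x)/t)\in C_c^\infty(D)$. For $x\in E$, this gives
\[
\partial_t\mu_t(x)=\sum_l\partial_{x_l}\int\mu(x+ty)\psi_l(y)\td y=\sum_{l,j}\partial_{x_j}\int F_{lj}(x+ty)\psi_l(y)\td y.
\]
Integrate over $t\in(\e,1)$. The right-hand side becomes a sum of Fourier multipliers applied to the $F_{lj}$. Since $\widehat{\psi_l}$ decays rapidly, their symbols satisfy
\[
\Big|\xi_j\int_\e^1\widehat{\psi_l}(-t\xi)\td t\Big|\leq C\int_0^\infty\frac{|\xi|\td t}{(1+t|\xi|)^2}\leq C.
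\]
By Plancherel's theorem, $\norm{\mu_1-\mu_\e}{L^2(E)}\leq C\|F\|$. As $\e\to0$, $\mu_\e\to\mu$ in $L^2(\R^d)$, so
\[
\norm{\mu_1-\mu}{L^2(E)}\leq C\|F\|.
\]

Next, $\mu_1(x)=g(x-a)$, where $g(b):=\int\mu(w)\omega(w-b)\td w$ does not depend on $a$. For $|b|<1$, the function $\omega(\cdot-b)$ is supported in $B$, so the equation gives
\[
|\nabla g(b)|=\Big|\int F(w)\nabla\omega(w-b)\td w\Big|\leq C\|F\|.
\]
Hence $|\mu_1-g(0)|\leq C\|F\|$ on $E$. Summing over the cover, we obtain
\[
\norm{\mu-g(0)}{L^2(D)}\leq C\|F\|.
\]
Finally, $\int_B\mu=0$ implies $|B|\,|g(0)|=\big|\int_B(\mu-g(0))\big|\leq C\|F\|$. Since $D\subset B(0,2R)$, the lemma follows.\qed

\end{document}
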